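# Quantum Convex Optimization with Optimal Precision Scaling via Gaussian Wave Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two quantum algorithms for minimizing a convex function of $N$ variables that is available only through a phase oracle. The first treats convex quadratics with condition number $\kappa$, for which Catli, Simon and Wiebe obtained error $\epsilon$ with $\widetilde O(N^2\kappa^2/h_x^2\epsilon)$ queries on a grid of spacing $h_x$. In the same normalization our algorithm uses $\widetilde O(N^{3/2}\kappa/\sqrt\epsilon)$ queries, independently of the grid, and we prove that this is optimal up to logarithmic factors. The second algorithm minimizes any convex function with values in $[0,1]$ over any convex body using $\widetilde O(N^2/\epsilon)$ queries. It needs no smoothness, strong convexity or Lipschitz bound, and its dependence on $\epsilon$ is optimal up to logarithmic factors. The same bound holds for quantum stochastic evaluation oracles, where it improves on the bounds $\widetilde O(N^5/\epsilon)$ and $\widetilde O(N^3/\epsilon^5)$.

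## I. Introduction

In variational algorithms and quantum machine learning, the quantity to be minimized is usually an expectation value. Writing such a quantity into a phase is cheap, while reading it to accuracy $\epsilon$ costs order $1/\epsilon$ queries. Gradient estimation carries a similar cost [2, 3]. An optimizer in this setting must therefore economize on precision as well as on iterations.

Catli, Simon and Wiebe [1] proposed simulating a damped particle that moves in the potential $f$. Their main theorem concerns convex quadratics on a box and gives $\widetilde O(N^2\kappa^2/h_x^2\epsilon)$ phase queries. It assumes that the discretized dynamics tracks the continuum dynamics, and the spacing $h_x$ must itself shrink with $\epsilon$. They sketch an extension to smooth strongly convex functions and leave lower bounds open. Their optimizer has recently been applied to Hamiltonian compression [4].

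For general convex functions, Li and Zhang [5] use $\widetilde O(N^3)$ evaluations of accuracy $\epsilon/N$. They derive $\widetilde O(N^5/\epsilon)$ queries to a stochastic evaluation oracle, and combining their algorithm with phase estimation gives $\widetilde O(N^4/\epsilon)$ phase queries. Chakrabarti et al. [7] analyze Quantum Hamiltonian Descent [6] for Lipschitz objectives and obtain $\widetilde O(N^{3/2}/\epsilon^2)$ accurate evaluations, or $\widetilde O(N^3/\epsilon^5)$ stochastic ones. Quantum subgradient methods need fewer evaluations but much higher accuracy [8]. Cao et al. [9] obtain $O(N^{3/2}/\epsilon^{3/4})$ stochastic queries under fixed strong convexity and higher-order smoothness constants. Nearly linear lower bounds in $N$ are known even for accurate evaluations [10, 11], but they do not measure the cost of precision.

Here we determine the query complexity of the quadratic problem of Ref. [1] up to logarithmic factors. We also give an $\widetilde O(N^2/\epsilon)$ algorithm for all bounded convex functions.

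Several ingredients come from earlier work. The quadratic algorithm uses the Liouvillian encoding of classical dynamics, as Ref. [1] does. It replaces friction by velocity resets after random times, an idea from classical Hamiltonian descent [12, 13]. Our contribution is a multiscale choice of wave packets that makes the total cost optimal. The general algorithm combines momentum [14], randomized smoothing [15] and space dilation [16]. Its closest classical relatives are the bandit Newton methods [17, 18], from which we take the idea of charging the trace of a smoothed Hessian to a log-determinant. Its measurements extend Jordan's algorithm [2], using signed combinations of noise operators as in Pisier's work on $K$-convexity [19]. A different approach to quantum Hessian estimation appears in Ref. [20].

Section II defines the model and Section III summarizes the results. Sections IV and V analyze the two algorithms, and Section VI proves the lower bounds. Section VII compares the results with other methods, and Section VIII lists open questions.

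## II. Optimization with a Phase Oracle

**Definition 1 (Phase oracle optimization).** Let $\mathcal K\subset\mathbb R^N$ be a known convex body and let $f:\mathcal K\to[0,f_{\max}]$. The phase oracle acts as
$$O_f|x\rangle=e^{if(x)/2f_{\max}}|x\rangle$$
on the points of $\mathcal K$ in a grid whose spacing $h_x$ is chosen by the algorithm. A query is one use of controlled-$O_f$ or its inverse. The task is to find an *$\epsilon$-optimal* point, meaning an $x$ with $f(x)\le\inf f+\epsilon$.

We count queries only. The notation $\widetilde O$ hides polylogarithmic factors in $N$, $f_{\max}/\epsilon$ and the displayed parameters. Unmarked norms are Euclidean or spectral. In all proofs we rescale so that $f_{\max}=1$.

Both algorithms reach the oracle through the following standard construction.

**Lemma 2 (Phase synthesis).** Let $\phi(y)=\sum_j c_jf(\xi_j(y))$ be a finite sum with known real coefficients $c_j$ and known maps $\xi_j$ into the grid points of $\mathcal K$. Call $\Lambda=\sum_j|c_j|$ its *weight*. Then $|y\rangle\mapsto e^{i\phi(y)}|y\rangle$ can be implemented to error $\delta$ with $O\big((1+\Lambda)\log^2((2+\Lambda)/\delta)\big)$ queries.

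*Proof.* By Corollary 71 of Ref. [21], $O(\log(1/\delta'))$ queries give a block encoding of $\sum_x f(x)|x\rangle\langle x|$ with constant normalization and error $\delta'$. A linear combination of block encodings then encodes $\phi$ with normalization $O(\Lambda)$. By Corollary 62 of Ref. [21], exponentiating it takes $O(\Lambda+\log(1/\delta))$ uses, provided $\delta'$ is a small multiple of $\delta/(1+\Lambda)$. ∎

### A. Continuous registers

We describe the algorithms on $L^2(\mathbb R^d)$. To run them on qubits, store the normalized samples of a wave function on a centered grid with $M$ points per axis and spacing $\sqrt{2\pi/M}$. Multiplication by a phase commutes with sampling. By Poisson summation, the discrete Fourier transform maps the samples of the periodization of $\psi$ to the samples of the periodization of $\hat\psi$.

Every ideal state below is Gaussian, with first and second moments bounded in terms of the problem parameters. The periodization error therefore tends to zero uniformly as $M\to\infty$. A measured grid point, spread uniformly over its cell, converges in total variation to the continuous outcome. Our objectives are Lipschitz where they are queried, so the errors from rounding query points and replacing Gaussian expectations by finite averages also vanish under refinement.

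None of these refinements increases the weight in Lemma 2. We may therefore fix the grids so that discretization changes the success probability by at most $1/100$, at no cost in queries.

## III. Main Results

The first result settles the benchmark problem of Ref. [1].

**Theorem 3 (Convex quadratics; informal version of Theorems 8 and 17).** Consider quadratics on $[-x_{\max},x_{\max}]^N$ whose minimizer lies in the box and whose unknown Hessian is at least $\lambda_{\min}I$. For $\epsilon\le\lambda_{\min}x_{\max}^2$, the query complexity of finding an $\epsilon$-optimal point is
$$\widetilde\Theta\left(\frac{f_{\max}}{x_{\max}}\sqrt{\frac{N}{\lambda_{\min}\epsilon}}\right).$$

The largest eigenvalue enters only through $f_{\max}$, which Ref. [1] bounds by $O(N\lambda_{\max}x_{\max}^2)$. The second result assumes only convexity and boundedness.

**Theorem 4 (General convex functions; informal version of Theorems 16 and 17).** Any convex $f:\mathcal K\to[0,f_{\max}]$ can be minimized to error $\epsilon$ with $\widetilde O(N^2f_{\max}/\epsilon)$ queries. In the worst case, $\Omega(Nf_{\max}/\epsilon)$ queries are necessary.

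| Objective | Earlier upper bound | Our upper bound | Our lower bound |
|---|---|---|---|
| Convex quadratic | $\widetilde O(N^2\kappa^2R_0^2/h_x^2\epsilon)$ [1] | $\widetilde O(N^{3/2}\kappa/\sqrt\epsilon)$ | $\Omega(N^{3/2}\kappa/\sqrt\epsilon)$ |
| Bounded convex | $\widetilde O(N^4/\epsilon)$, from [5] | $\widetilde O(N^2/\epsilon)$ | $\Omega(N/\epsilon)$ |

*Table I. Phase query bounds. The first row takes $\lambda_{\min}=x_{\max}=1$, $f_{\max}=\Theta(N\kappa)$ and $\epsilon\le1$, and $R_0$ is the initial distance to the minimizer. The second row takes $f_{\max}=1$.*

## IV. Convex Quadratic Optimization

Rescale so that $\mathcal K=[-1,1]^N$ and
$$f(x)=\tfrac12(x-x^*)^\top A(x-x^*)+c,\qquad x^*\in\mathcal K,\qquad A\succeq\mu I,$$
where $\mu=\lambda_{\min}x_{\max}^2/f_{\max}$ is known. We regard $f$ as a polynomial on $\mathbb R^N$ but query it only in $\mathcal K$. The average of $f$ over the vertices of $\mathcal K$ is $f(0)+\frac12\operatorname{tr}A$. Hence $\operatorname{tr}A\le2$, and in particular $A\preceq2I$.

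### A. Liouvillian leapfrog dynamics

We use a position register $x$ and a separate velocity register $v$. Their conjugate operators are $k=-i\nabla_x$ and $y=-i\nabla_v$. Define a kick and a drift by
$$U_1=e^{\frac i2\,y\cdot\nabla f(x)},\qquad U_2=e^{-i\,v\cdot k}.$$
The drift needs no queries. The kick is diagonal after a Fourier transform of $v$. Suppose $\|x\|_\infty\le\rho$ with $\rho\ge1$ and $\|y\|_\infty\le\rho'$, and put $a=x/2\rho$ and $b=y/2\rho'$. Since $f$ is quadratic,
$$y\cdot\nabla f(x)=2\rho\rho'\,[f(a+b)-f(a-b)]-(2\rho-1)\rho'\,[f(b)-f(-b)].\tag{1}$$
All four points lie in $\mathcal K$, and the weight is at most $8\rho\rho'$. Outside the stated ranges we clip $x$ and $y$.

**Definition 5 (Flight).** Fix $s>0$. A flight of scale $T\in\mathbb N$ from a point $u$ prepares the positive Gaussian product state with $x\sim\mathcal N(u,T^2s^2I)$ and $v\sim\mathcal N(0,s^2I)$. It draws $j$ uniformly from $\{1,\dots,T\}$, applies $(U_1U_2U_1)^j$, and returns the result of measuring $x$.

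**Lemma 6 (Moments during a flight).** Let $\Phi=\arccos(I-A/2)$. After $j\le T$ steps, $x-x^*$ is Gaussian with mean $\cos(j\Phi)(u-x^*)$ and covariance at most $2T^2s^2I$. The variable $y$ is a centered Gaussian with covariance at most $I/2s^2$.

*Proof.* In the Heisenberg picture, a kick maps $v\mapsto v-\frac12A(x-x^*)$ and $k\mapsto k+\frac12Ay$. A drift maps $x\mapsto x+v$ and $y\mapsto y-k$. Thus $(x-x^*,v)$ and $(y,-k)$ obey the same linear recursion. On an eigenvector of $\Phi$ with eigenvalue $\varphi$, its $j$-step matrix is
$$\begin{pmatrix}\cos\varphi&1\\-\sin^2\varphi&\cos\varphi\end{pmatrix}^{j}=\begin{pmatrix}\cos j\varphi&\sin j\varphi/\sin\varphi\\-\sin\varphi\sin j\varphi&\cos j\varphi\end{pmatrix}.$$
The entries of the first row have modulus at most $1$ and $T$. Initially $y$ and $k$ are independent centered Gaussians with covariances $I/4s^2$ and $I/4T^2s^2$. Both claims follow. ∎

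### B. A sweep over scales

Long flights contract the error along flat directions but add substantial noise. We run them first, so that shorter flights can remove this noise from the steep directions.

**Lemma 7 (One sweep).** Let $R\ge1$, $0<\Delta\le\mu R^2$ and $0<\delta<1$. Given $u_0$ with $\|u_0-x^*\|\le R$, one can find $u$ with $f(u)-f(x^*)\le\Delta$ with probability at least $1-\delta$, using $\widetilde O\big(\delta^{-1}R\sqrt{N/\mu\Delta}\big)$ queries.

*Proof.* Set
$$\Delta'=\delta\Delta/3,\qquad n=\lceil4\ln(4R^2/\Delta')\rceil,\qquad s^2=\Delta'/(100nN).$$
Let $T_\lambda$ be the power of two in $[3/\sqrt\lambda,6/\sqrt\lambda)$. Perform $n$ flights at each of the scales $T_\mu,T_\mu/2,\dots,1$, starting each flight from the previous outcome.

First suppose that the kicks are exact. For an eigenvector of $A$ with eigenvalue $\lambda$, let $m_\lambda$ be the mean square of the corresponding component of $u-x^*$. By Lemma 6, a flight changes it to at most $\theta m_\lambda+2T^2s^2$, where
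$$\theta=\frac1T\sum_{j=1}^T\cos^2j\varphi\le\min\left\{1,\ \frac12+\frac1{2T\sin\varphi}\right\}.$$
Since $\sin^2\varphi=\lambda(1-\lambda/4)\ge\lambda/2$, we have $\theta\le3/4$ at scale $T_\lambda$. The noise added at all scales up to $T_\lambda$ totals at most
$$\tfrac83nT_\lambda^2s^2\le\Delta'/N\lambda.$$
Thus $m_\lambda\le m_\lambda(0)+\Delta'/N\mu$ throughout, and so $\mathbb E\|u-x^*\|^2\le2R^2$ throughout. At the end,
$$m_\lambda\le(3/4)^n\big(m_\lambda(0)+\Delta'/N\mu\big)+\Delta'/N\lambda .$$
Summing over an eigenbasis gives
$$\mathbb E[f(u)-f(x^*)]=\tfrac12\sum\lambda m_\lambda\le2R^2(3/4)^n+\Delta'/2\le\Delta'.$$
By Markov's inequality, the error exceeds $\Delta$ with probability at most $\delta/3$.

We now choose the cutoffs. There are $\ell=n(1+\log_2T_\mu)$ flights. Except with probability $\delta/3$, all of them start within distance $R\sqrt{6\ell/\delta}$ of $x^*$. Kicks preserve $x$ and $y$, so Lemma 6 describes these variables at every kick. Also $2T_\mu^2s^2\le R^2$.

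Clipping changes a kicked state by at most twice the square root of the probability outside the cutoffs. By Gaussian tail bounds, we can take $\rho=\widetilde O(R/\sqrt\delta)$ and $\rho'=\widetilde O(1/s)$ so that all clipping and synthesis errors sum to at most $\delta/3$. There are at most $4nT_\mu=\widetilde O(1/\sqrt\mu)$ kicks. By Eq. (1) and Lemma 2, each costs $\widetilde O(\delta^{-1}R\sqrt{N/\Delta})$ queries. ∎

**Theorem 8 (Convex quadratic optimization).** Let $f:[-x_{\max},x_{\max}]^N\to[0,f_{\max}]$ be a quadratic whose unconstrained minimizer $x^*$ lies in the box. Suppose its Hessian is at least $\lambda_{\min}I$ for a known $\lambda_{\min}>0$, and let $\epsilon\le\lambda_{\min}x_{\max}^2$. With probability at least $2/3$, one can find $u\in\mathbb R^N$ with $f(u)-f(x^*)\le\epsilon$ using
$$\widetilde O\left(\frac{f_{\max}}{x_{\max}}\sqrt{\frac N{\lambda_{\min}\epsilon}}\right)$$
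queries. Such a $u$ lies in the box whenever the $\epsilon$-sublevel set does.

*Proof.* In rescaled units $\epsilon\le\mu$. Let $J=\lceil\log_2\sqrt N\rceil$ and $\delta=1/(4J+4)$, and start from $u_0=0$ with $R=2^J$. A sweep with $\Delta=\mu R^2/8$ gives $\|u-x^*\|\le R/2$ at cost $\widetilde O(\sqrt N/\mu)$. After $J$ such sweeps we have $R=1$. A last sweep with $\Delta=\epsilon$ costs $\widetilde O(\sqrt{N/\mu\epsilon})$, which dominates because $\epsilon\le\mu$. Restoring units gives the claim. ∎

The success probability can be raised to $1-\delta$ with overhead polylogarithmic in $1/\delta$. Put $\varrho=\sqrt{2\epsilon/\mu}$, repeat $O(\log(1/\delta))$ times, and keep the outputs that lie within $2\varrho$ of a majority of the outputs. If a majority of runs succeed, the survivors include every successful output and lie within $3\varrho$ of $x^*$. For two survivors, $f(u)-f(u')=(u-u')\cdot\nabla f(\frac{u+u'}2)$ has weight $O(\varrho)$ by Eq. (1). Phase estimation therefore compares them to accuracy $\epsilon$ with $\widetilde O(1/\sqrt{\mu\epsilon})$ queries, which selects an $O(\epsilon)$-optimal point.

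## V. General Convex Optimization

The second algorithm moves a Gaussian by damped dynamics and contracts it along directions in which the smoothed objective is curved. A contraction could leave the minimizer many standard deviations away. The main point of the analysis is that, when this happens, the dynamics makes enough progress to compensate.

### A. Extension and Gaussian smoothing

By John's theorem we may assume that $\mathcal K$ contains the unit ball and lies in the concentric ball of radius $N$. For $0<\epsilon\le1$ set
$$\beta=10^{-4}\epsilon,\quad C=(c_0N/\epsilon)^{30},\quad L=100\ln C,\quad D=10^5NL^4,\quad\tau=\frac1{24D\sqrt L}.$$
Here $c_0$ is a sufficiently large absolute constant. In particular, each of $N$, $1/\beta$, $D$ and $L/\tau$ is at most $C^{1/20}$.

Let $\Pi$ be the Euclidean projection onto $\mathcal K'=(1-\beta)\mathcal K$. A ball of radius $\beta$ about any point of $\mathcal K'$ lies in $\mathcal K$, so subgradients of $f$ on $\mathcal K'$ have norm at most $1/\beta$. The supremum $f_1$ of the corresponding tangent planes is a convex, $(1/\beta)$-Lipschitz function on $\mathbb R^N$ that equals $f$ on $\mathcal K'$. Define
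$$V(x)=f_1(x)+C\|x-\Pi x\|,\qquad V_0(x)=f(\Pi x)+C\|x-\Pi x\|.$$
The function $V$ is convex and $2C$-Lipschitz, while $V_0$ is accessible through the oracle. From $|f_1(x)-f(\Pi x)|\le\|x-\Pi x\|/\beta$ we get
$$V\ge f\circ\Pi,\qquad|V-V_0|\le\frac{2V}{C\beta}.\tag{2}$$
Hence $V$ has a minimizer $x^*\in\mathcal K'$. Since $f((1-\beta)x)\le f(x)+\beta$, it satisfies $V(x^*)\le\inf f+\beta$. Put $W=V-V(x^*)+\beta$, so that $W\ge\beta$ and $V\le W+1$.

Let $Z\sim\mathcal N(0,I)$. For a center $m$ and an invertible matrix $S$ with $\|S\|\le1$, write $h(y)=W(m+Sy)$ and define
$$F=F(m,S)=\mathbb E\,h(Z),\qquad g=\mathbb E\,\nabla h(Z)=\mathbb E[Zh(Z)],$$
$$H=\mathbb E[Z\,\nabla h(Z)^\top]=\mathbb E[(ZZ^\top-I)h(Z)].$$
The equalities are Gaussian integration by parts. The quantities $g$ and $H$ are the gradient and Hessian at $0$ of the convex function $u\mapsto F(m+Su,S)$. For the analysis we also define
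$$v=S^{-1}(m-x^*),\qquad r=g\cdot v+\operatorname{tr}H+\beta .$$

**Lemma 9 (Properties of the smoothed objective).**

1. We have $\|g\|\le\sqrt L\,F$ and $0\preceq H\preceq LF\,I$. In particular, $u\mapsto\ln F(m+Su,S)$ is $\sqrt L$-Lipschitz.
2. We have $r\ge F$. If $\|v\|\le2D$, then $\|Hv\|\le\sqrt L\,(2r+\operatorname{tr}H)$.
3. Every column $a$ of $S^{-1}$ satisfies $\|Ha\|\le2C$.

*Proof.* Let $Y\ge\beta$ be a function of $Z$ with standard deviation at most $C^2$, and let $\zeta$ be the component of $Z$ along a unit vector. Apply Jensen's inequality under the probability density $Y/\mathbb EY$, and then Cauchy–Schwarz:
$$\frac{\mathbb E[Y\zeta^2]}{\mathbb EY}\le8\ln\frac{\mathbb E[Ye^{\zeta^2/8}]}{\mathbb EY}\le8\ln\big(2^{1/4}(1+C^2/\beta)\big)\le L .$$
A second use of Cauchy–Schwarz gives $\|\mathbb E[YZ]\|\le\sqrt L\,\mathbb EY$. Taking $Y=h(Z)$, whose standard deviation is at most $2C$, proves part 1.

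For part 2, consider
$$Y_1=\nabla h(Z)\cdot(Z+v)+\beta,\qquad Y_2=\nabla h(Z)\cdot Z+h(0).$$
By convexity and $h(-v)=\beta$, both are at least $h(Z)$. Their standard deviations are at most $2C(\sqrt N+2D)\le C^2$. Their means are $r\ge F$ and $\operatorname{tr}H+h(0)\le\operatorname{tr}H+r$. The claim follows from $Hv=\mathbb E[(Y_1-Y_2)Z]$.

For part 3, the $i$-th column satisfies $Ha=\mathbb E[Z\,\partial_iW(m+SZ)]$, and $|\partial_iW|\le2C$. ∎

The next lemma supplies all the quantum measurements that we need. Its proof is in Appendix A.

**Lemma 10 (Gradient and curvature probes).** Let $\sigma\ge(1+F)/\sqrt C$. With $\widetilde O(1+1/\sigma)$ queries one can sample from $\mathcal N(g,\sigma^2I)$, or from $\mathcal N(0,H^2+\sigma^2I)$, up to total variation error $C^{-1/6}$.

Until the proof of Theorem 16 we treat these samples as exact.

### B. Choosing directions to contract

Estimating all of $H$ at every step would be too expensive. We instead test one randomly chosen part of its spectrum, and perform expensive tests rarely.

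**Definition 11 (Random projector).** Given $\eta>0$, put $\gamma=\eta/(128DL^3)$. Consider the pairs $(k,\theta)$ in which $k\le N$ is a power of two and $\theta=2^i/(\eta N)\le D\sqrt L/\eta$ for an integer $i\ge0$.

1. Select at most one pair, choosing $(k,\theta)$ with probability $\gamma\theta$. If none is selected, return $P=0$.
2. Draw $16k$ samples from $\mathcal N(0,H^2+\sigma^2I)$ with $\sigma=k\theta/D$, and make them the columns of a matrix $M$.
3. If the $k$-th largest singular value of $M$ is at least $\theta\sqrt k$, return the orthogonal projector $P$ onto the top $k$ left singular vectors. Otherwise return $P=0$.

Each of $k$ and $\theta$ takes at most $L$ values. The selection probabilities sum to at most $2\gamma DL^{3/2}/\eta<1$.

For the analysis, we reset $P$ to $0$ if some sample $w$ violates
$$|w\cdot a|\le\sqrt L\,(\|Ha\|+\sigma\|a\|)$$
for $a=v$ or for a column $a$ of $S^{-1}$. This happens with probability at most $64N^2e^{-L/2}\le1/C$. Since $MM^\top\succeq k\theta^2P$, whenever a pair is selected each of these vectors then satisfies
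$$\|Pa\|\le4\sqrt L\left(\frac{\|Ha\|}\theta+\frac{\|a\|\operatorname{tr}P}D\right).\tag{3}$$

**Lemma 12 (Properties of the projector).** The expected cost of drawing $P$ is $\widetilde O(N+\eta)$. If $\|v\|\le2D$ and $\eta F\le D/\sqrt L$, then
$$\eta\operatorname{tr}H\le1+700DL^3\,\mathbb E\operatorname{tr}P,\tag{4}$$
$$4D\,\mathbb E\|Pv\|\le\tfrac\eta8(2r+\operatorname{tr}H)+32D\sqrt L\,\mathbb E\operatorname{tr}P.\tag{5}$$

*Proof.* The pair $(k,\theta)$ costs $\widetilde O(k+D/\theta)$ queries. The expected cost is therefore $\widetilde O(N+L^2\gamma D)=\widetilde O(N+\eta)$.

A $k\times n$ standard Gaussian matrix with $k\le n$ has least singular value at least $\sqrt n-\sqrt k-t$, except with probability $e^{-t^2/2}$ [22]. Suppose that $H$ has $k$ eigenvalues of size at least $\theta$. In an eigenbasis of $H$, the corresponding rows of $M$ are independent standard Gaussian rows scaled by factors of at least $\theta$. Taking $n=16k$ and $t=2\sqrt k$ shows that the pair $(k,\theta)$, if selected, yields rank $k$ with probability at least $1-e^{-2}-1/C\ge3/4$.

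Let $\nu(\theta)$ count the eigenvalues of $H$ that are at least $\theta$. If $\nu(\theta)\ge1$, some allowed $k$ lies in $(\nu(\theta)/2,\nu(\theta)]$. Lemma 9 gives $\|H\|\le D\sqrt L/\eta$, so every eigenvalue $\lambda\ge1/\eta N$ has an allowed $\theta$ in $(\lambda/2,\lambda]$. Consequently
$$\mathbb E\operatorname{tr}P\ge\tfrac38\gamma\sum_\theta\theta\,\nu(\theta)\ge\tfrac3{16}\gamma\,(\operatorname{tr}H-1/\eta),$$
which gives Eq. (4).

Averaging Eq. (3) over the pairs gives $\mathbb E\|Pv\|\le4\sqrt L\,(L^2\gamma\|Hv\|+2\,\mathbb E\operatorname{tr}P)$. Part 2 of Lemma 9 now gives Eq. (5). ∎

### C. Damped dynamics with a contracting metric

**Definition 13 (The algorithm).** Start with $x=p=0$, $S=I$ and $B=C^{-2}$. While $B<D^2/\epsilon$, do the following.

1. Set $\eta=\tau B$, $\alpha=2\tau\eta$, $q=p/(1+\tau)$ and $m=x+\tau Sq$.
2. At $(m,S)$, draw $\hat g\sim\mathcal N(g,\eta^{-2}I)$ and, independently, the projector $P$.
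3. Replace $(x,p,S,B)$ by
$$x'=m-\alpha S\hat g,\qquad p'=q-\eta\hat g+\alpha(I+P)\hat g,$$
$$S'=S(I+P)^{-1},\qquad B'=(1+\tau/8)B.$$

On termination, output $\Pi x$.

The loop runs $K\le L/\tau=\widetilde O(N)$ times, and $\eta\le D/\epsilon$ in every iteration.

Write $\hat g=g+\xi/\eta$. For the analysis we reset $\xi$ to $0$ if $\|\xi\|>\sqrt{NL}$, which has probability at most $1/C$. We still have $\mathbb E\xi=0$ and $\mathbb E\|\xi\|^2\le N$. Our Lyapunov function is
$$\mathcal E=\tfrac12\|z\|^2+\tfrac12\|p\|^2+2B\,F(x,S),\qquad z=S^{-1}(x-x^*)+p .$$

**Lemma 14 (One step).** If $\mathcal E\le D^2$, then $BF(m,S)\le D^2$ and, conditional on the current state,
$$\mathbb E\,\mathcal E'\le\mathcal E+10^3DL^3\,\mathbb E\operatorname{tr}P+\eta\beta+8N.$$

*Proof.* Throughout, $F,g,H,v,r$ are evaluated at $(m,S)$. The definitions give
$$z=v+q,\qquad z'=z-\eta\hat g+Pv.$$
The hypothesis implies $\|z\|,\|p\|\le\sqrt2D$, $\|v\|\le2D$ and $BF(x,S)\le D^2/2$. Since $\sqrt L\,\tau\|q\|<\ln2$, Lemma 9 gives $BF\le D^2$. In particular, Lemma 12 applies. We bound the three terms of $\mathcal E'$ in turn.

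Expanding $z'$ and using $\|z\|+\|Pv\|\le4D$ gives
$$\mathbb E\tfrac12\|z'\|^2\le\tfrac12\|z\|^2-\eta\,g\cdot(v+q)+\eta^2\|g\|^2+N+4D\,\mathbb E\|Pv\|.\tag{6}$$

For the momentum, note that $0\preceq\eta I-\alpha(I+P)\preceq\eta I$ and $2\alpha\|q\|\|g\|\le4\sqrt2\,\tau D\sqrt L\,\eta F\le\eta F/4$. As $P$ and $\xi$ are independent,
$$\mathbb E\tfrac12\|p'\|^2\le\tfrac12\|p\|^2-\eta\,g\cdot q+\tfrac14\eta F+\tfrac12\eta^2\|g\|^2+\tfrac12N.\tag{7}$$

For the last term, we have
$$\sqrt L\,\alpha\|\hat g\|\le2\tau^2LD^2+2\tau L\sqrt N<\ln2 .$$
By Lemma 9, the Hessian of $u\mapsto F(m+Su,S)$ between $0$ and $-\alpha\hat g$ therefore has norm at most $2LF\le1/\alpha$. Moreover $S'S'^\top\preceq SS^\top$, so Jensen's inequality gives $F(x',S')\le F(x',S)$. Hence
$$F(x',S')\le F-\alpha\,g\cdot\hat g+\tfrac\alpha2\|\hat g\|^2 .$$
Take expectations and use $B\alpha=2\eta^2$ and $B\le B'\le2B$ to get
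$$\mathbb E\,2B'F(x',S')\le2BF+\tfrac14\eta F-2\eta^2\|g\|^2+4N.\tag{8}$$

Convexity gives $F-\tau\,g\cdot q\le F(x,S)$. Adding Eqs. (6)–(8) therefore yields
$$\mathbb E\,\mathcal E'\le\mathcal E-\eta\,g\cdot v+\tfrac12\eta F+4D\,\mathbb E\|Pv\|+6N .$$
Now substitute $g\cdot v=r-\operatorname{tr}H-\beta$, the bound $F\le r$, and Eq. (5). The terms in $r$ total $-\eta r/4\le0$, which leaves
$$\mathbb E\,\mathcal E'\le\mathcal E+\tfrac98\eta\operatorname{tr}H+32D\sqrt L\,\mathbb E\operatorname{tr}P+\eta\beta+6N.$$
Equation (4) completes the proof. ∎

**Lemma 15 (Total rank).** With the resets above, the sum $\Xi$ of $\operatorname{tr}P$ over all iterations is always at most $NL$.

*Proof.* A column $a$ of $S^{-1}$ is updated to $a'=(I+P)a$. Equation (3), part 3 of Lemma 9 and $1/\theta\le\eta N$ give
$$\|a'\|\le\big(1+4\sqrt L\operatorname{tr}P/D\big)\|a\|+8\sqrt L\,C\eta N .$$
At termination every column therefore has norm at most
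$$\big(1+8K\sqrt L\,CDN/\epsilon\big)\,e^{4\sqrt L\,\Xi/D}\le C^2e^{\Xi/10N}.$$
On the other hand, $\det S^{-1}=2^\Xi$. Hadamard's inequality gives $\Xi\ln2\le2N\ln C+\Xi/10$, and so $\Xi\le NL$. ∎

**Theorem 16 (General convex optimization).** Let $\mathcal K\subset\mathbb R^N$ be a convex body, let $f:\mathcal K\to[0,f_{\max}]$ be convex, and let $0<\epsilon\le f_{\max}$. An $\epsilon$-optimal point of $\mathcal K$ can be found with probability at least $2/3$ using $\widetilde O(N^2f_{\max}/\epsilon)$ queries.

*Proof.* Consider first the process with exact samples and the two resets. Stop it as soon as $\mathcal E>D^2$, or otherwise after $K$ iterations. Initially $\mathcal E\le N^2$. The step sizes sum to at most $16D^2/\epsilon$, because $\eta=8(B'-B)$. Summing Lemma 14 up to the stopping time and applying Lemma 15 gives
$$\mathbb E\,\mathcal E_{\rm stop}\le N^2+10^3DNL^4+16\beta D^2/\epsilon+8NK\le D^2/50 .$$
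By Markov's inequality, with probability at least $49/50$ the process finishes with $\mathcal E\le D^2$. In that case $W(x)\le F(x,S)\le\epsilon/2$, and Eq. (2) gives $f(\Pi x)\le\inf f+\epsilon/2$.

Before the stopping time, every probe has $\sigma\ge1/(\eta ND)$ and $\eta(1+F)\le2D^2/\epsilon$. The hypothesis of Lemma 10 therefore holds. There are at most $17NK$ probes. We can thus couple the real algorithm to the analyzed process up to the stopping time, except with probability $17NKC^{-1/6}+2K/C\le1/100$.

Each iteration has expected cost $\widetilde O(N+\eta)=\widetilde O(N/\epsilon)$, regardless of the measurement outcomes. The expected total is $\widetilde O(N^2/\epsilon)$. Aborting at ten times this bound adds at most $1/10$ to the failure probability, which remains below $1/3$. ∎

Repeating the algorithm and comparing its outputs by phase estimation raises the success probability to $1-\delta$, with overhead polylogarithmic in $1/\delta$.

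## VI. Lower Bounds

We combine the hybrid argument [23] with Assouad's hypercube reduction. Related arguments have been used for gradient estimation [3] and stochastic optimization [9, 24].

**Theorem 17 (Query lower bounds).** Suppose $f_{\max}\ge2N\lambda_{\min}x_{\max}^2$ and $\epsilon\le N\lambda_{\min}x_{\max}^2/16$. Any algorithm that, with probability at least $2/3$, minimizes every quadratic in the class of Theorem 8 to error $\epsilon$ needs at least
$$\frac{f_{\max}}{24\,x_{\max}}\sqrt{\frac N{\lambda_{\min}\epsilon}}$$
queries. For $\epsilon\le f_{\max}/32$, minimizing general convex functions on the box needs at least $Nf_{\max}/96\epsilon$ queries.

*Proof.* In rescaled units $\mu N\le1/2$ and $a:=4\sqrt{\epsilon/\mu N}\le1$. For $b\in\{\pm1\}^N$ let
$$f_b(x)=\tfrac\mu2\|x-ab\|^2,$$
which takes values in $[0,1]$ on the box. Guess $b$ from the signs of the output. Each wrong sign contributes at least $\mu a^2/2=8\epsilon/N$ to the error, so a successful run has at most $N/8$ wrong signs. The expected number of wrong signs is thus at most $\frac23\cdot\frac N8+\frac N3=\frac{5N}{12}$.

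If $b$ and $b'$ differ only in coordinate $i$, then $|f_b-f_{b'}|\le2\mu a$ on the box. Their oracles differ by at most $\mu a$ in norm. After $Q$ queries the two output distributions are within total variation distance $Q\mu a$. The probabilities of guessing coordinate $i$ wrongly under $b$ and under $b'$ therefore sum to at least $1-Q\mu a$.

Averaging over $b$ and summing over $i$ gives $\frac N2(1-Q\mu a)\le\frac{5N}{12}$. Hence $Q\ge1/(6\mu a)=\frac1{24}\sqrt{N/\mu\epsilon}$. Choosing $\mu=16\epsilon/N$ proves the second claim. ∎

For $N\ge16$ this covers the whole accuracy range of Theorem 8. The condition on $f_{\max}$ is automatic up to a factor of four, because $\operatorname{tr}A\le2$ in rescaled units. One can also append $N$ coordinates of known curvature $\lambda_{\max}$ without affecting the proof. The hard instances then have condition number exactly $\kappa$ and maximum value $\Theta(N\lambda_{\max}x_{\max}^2)$, as in Table I.

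## VII. Comparison to Other Methods

### A. Gradient-based methods

Reference [1] contrasts its coherent algorithm with an upper bound for hybrid gradient descent that is exponential in $\kappa$, and notes that a true separation would require lower bounds. The algorithm of Theorem 16 is hybrid: it measures gradients and curvature samples, then updates its parameters classically. Its cost is polynomial, so there is no exponential query separation between hybrid and coherent methods on convex problems.

### B. Stochastic evaluation oracles

Suppose that a unitary, controlled on $x$, prepares a random variable in $[0,1]$ with mean $f(x)$. One use of this unitary and one of its inverse give a block encoding of $f$, which is all that Lemma 2 needs. Sub-Gaussian noise of constant scale can be clipped at a polylogarithmic level with negligible bias.

Theorem 16 therefore gives $\widetilde O(N^2/\epsilon)$ stochastic evaluation queries, compared with $\widetilde O(N^5/\epsilon)$ in Ref. [5] and $\widetilde O(N^3/\epsilon^5)$ in Ref. [7]. Classical algorithms need $\Omega(N^2/\epsilon^2)$ noisy evaluations [24]; see Ref. [25] for stronger dependence on the dimension.

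### C. Lipschitz objectives at low accuracy

The count $\widetilde O(N^{3/2}/\epsilon^2)$ of Ref. [7], which is stated for a bit oracle, is below $N^2/\epsilon$ when $\epsilon\gg N^{-1/2}$. Lemma 10 covers this regime too.

Let $\mathcal K$ be the unit ball, let $f$ be $1$-Lipschitz with a minimizer of norm at most $1/2$, and let $\epsilon\le1/4$. Fix $S=sI$ with $s=\epsilon/\sqrt{NL}$, so that $\|SZ\|\le\epsilon$ except with probability $2Ne^{-L/2}$. On the ball of radius $1/2$, the function $F(\cdot,S)$ is then $O(1)$-Lipschitz and within $O(\epsilon)$ of $f$, up to an additive constant.

A probe with $\sigma=s/\sqrt N$ gives the gradient of this function with centered noise of total variance $1$, for $\widetilde O(N/\epsilon)$ queries. Projected stochastic gradient descent needs $O(1/\epsilon^2)$ such estimates [26], for a total of $\widetilde O(N/\epsilon^3)$. The geometric mean of $N/\epsilon^3$ and $N^2/\epsilon$ is $N^{3/2}/\epsilon^2$. Up to logarithms, the better of our two bounds thus never exceeds that count, although it uses only phase queries.

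## VIII. Conclusion

For convex quadratics with $\epsilon\le\lambda_{\min}x_{\max}^2$, we have determined the phase query complexity up to logarithmic factors in all parameters. For general convex functions we have determined its dependence on $\epsilon$ and placed its dependence on the dimension between $N$ and $N^2$. Closing this gap is the main open problem.

We have not analyzed gate counts, and the constants and logarithmic factors in Section V are far from optimized. The results also do not address the nonconvex global optimization problem studied in Ref. [1].

## Appendix A: Proof of Lemma 10

Decompose $h=\sum_{j\ge0}h_j$ into its Hermite components under the standard Gaussian measure. By the definitions of $g$ and $H$,
$$h_1(y)=g\cdot y,\qquad h_2(y)=\tfrac12\big(y^\top Hy-\operatorname{tr}H\big).$$

Let $T=1/2\sigma$ and $\ell\in\{1,2\}$. The ideal probe prepares $\psi(y)\propto e^{-\|y\|^2/4}$, applies $e^{iTh_\ell(y)}$, measures momentum, and divides the outcome by $T$. For $\ell=1$ the momentum has law $\mathcal N(Tg,I/4)$.

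For $\ell=2$ the state factorizes in an eigenbasis of $H$. An eigenvalue $\lambda$ contributes a factor $e^{-ay^2}$ with $a=\frac14-\frac i2T\lambda$. Its momentum is a centered Gaussian of variance $1/\operatorname{Re}(1/a)=\frac14+T^2\lambda^2$. The ideal probes therefore have exactly the required laws.

It remains to synthesize $h_\ell$. For $|t|\le1$ define the noise operator
$$(\mathcal U_th)(y)=\mathbb E\,h\big(ty+\sqrt{1-t^2}\,Z\big).$$
It is a contraction on Gaussian $L^1$, and Mehler's formula gives $\mathcal U_th=\sum_jt^jh_j$.

Let $d=\lceil L\rceil$ and let $t_0,\dots,t_d$ be the Chebyshev nodes of $[-\frac12,\frac12]$. Expand a polynomial of degree at most $d$ in the Chebyshev polynomials $T_k(2t)$. By discrete orthogonality, each expansion coefficient is a combination of the values at the nodes with total absolute weight at most $2$. The coefficient of $t^\ell$ in $T_k(2t)$ has modulus at most $2k^2$. Hence there are numbers $c_i$ with
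$$\sum_ic_it_i^j=\delta_{j\ell}\quad(0\le j\le d),\qquad\|c\|_1=O(L^3).$$
The Hermite components are orthogonal and $h(Z)$ has standard deviation at most $2C$, so
$$\Big\|\sum_ic_i\,\mathcal U_{t_i}h-h_\ell\Big\|_{L^2}\le2C\,2^{-d}\|c\|_1 .$$

The real probe applies $e^{iT\phi}$, where $\phi=\sum_ic_i\,\mathcal U_{t_i}h^0$ and $h^0(y)=V_0(m+Sy)$. The unknown constant $W-V$ drops out because $\sum_ic_i=0$. By Eq. (2) and $V\le W+1$,
$$\|\phi-h_\ell\|_{L^1}\le\|c\|_1\left(2C\,2^{-d}+\frac{2(1+F)}{C\beta}\right).$$
Using $|e^{ib}-1|^2\le2|b|$ and $T(1+F)\le\sqrt C$, we obtain
$$\|e^{iT\phi}\psi-e^{iTh_\ell}\psi\|^2\le2T\|\phi-h_\ell\|_{L^1}=O\!\left(\frac{L^3}{\beta\sqrt C}\right)\le\tfrac14C^{-1/3}.$$

The distance term in $V_0$ is known and needs no queries. The rest of $T\phi$ is a combination of values of $f$ on $\mathcal K'$ with weight $T\|c\|_1$. By Lemma 2 and Section II A, it can be implemented to error $\frac12C^{-1/6}$ with $\widetilde O(1+1/\sigma)$ queries. The total error is at most $C^{-1/6}$. ∎
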